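\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\LL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}

\title{A topological characterization of the\\ Chen--Gackstatter surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete, orientable, one-ended minimal surface of genus $p$ with the least
total curvature, $4\pi(p+1)$, is a Chen--Gackstatter surface if and only if its
complementary regions of winding number $0$ and $3$ are simply connected. No
symmetry is assumed and the genus is arbitrary. As a consequence, the
Chen--Gackstatter surfaces fill out whole components of the space of surfaces
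of least total curvature.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Symmetry from topology}

We prove a symmetry theorem for complete minimal surfaces in $\R^3$ with one end
of Enneper type. It says that a condition on the topology of the complement
forces two planes of reflection, a hyperelliptic conformal structure with real
branch points, and the Weierstrass data of Chen and Gackstatter.

The proof is by moving planes, and two features of it are new. The surfaces
cross themselves along curves that run out to infinity, so there is no evident
domain to reflect. We assemble one from the regions of the complement, using
some regions once, some twice and some not at all. This domain has edges, which
would ordinarily stop the reflection process. The second feature is that its
edges occur in opposite pairs, and that the maximum principle applies to such a
pair.

\subsection{The main theorem}

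A complete nonflat orientable minimal surface of genus $p$ has total absolute
curvature at least $4\pi(p+1)$. Let $\LL_p$ be the class of complete, connected,
oriented minimal immersions $X:M\to\R^3$ such that
\begin{enumerate}
\item[(i)] $M$ has genus $p$ and one end;
\item[(ii)] $\int_M|K|\,dA=4\pi(p+1)$.
\end{enumerate}
Requiring a single end excludes only the catenoid (see Section~2.1). The known
members of $\LL_p$ have the following form.

\begin{definition}\label{def:cg}
A \emph{Chen--Gackstatter surface} of genus $p$ is a surface similar to one with
Weierstrass data
\begin{equation}\label{cg}
g^2=m(z)=c\,\frac{(z-t_0)(z-t_2)\cdots(z-t_{2p})}{(z-t_1)(z-t_3)\cdots(z-t_{2p-1})},
\qquad dh=dz,
\end{equation}
where $c>0$ and $t_0<\dots<t_{2p}$ satisfy the period conditions
\begin{equation}\label{periods}
\int_{t_{j-1}}^{t_j}|m|^{1/2}\,dt=\int_{t_{j-1}}^{t_j}|m|^{-1/2}\,dt,
\qquad j=1,\dots,2p.
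\end{equation}
\end{definition}

In the language of Weber and Wolf \cite{WW}, (\ref{periods}) says that the flat
structures of $g\,dh$ and $g^{-1}dh$ fit together along a reflexive zigzag. We do
not ask that the zigzag be symmetric about its diagonal.

Let $X\in\LL_p$ and $\Sigma=X(M)$. We call the components of $\R^3-\Sigma$
\emph{regions}. Place the end horizontally. It is then a three-valued graph, and
there is a \emph{winding number} $w$, constant on each region, that equals $0$
above the end, equals $3$ below it, and changes by one across each sheet of
$\Sigma$ according to its orientation.

\begin{definition}
The surface is \emph{standard} if every region with $w=0$ or $w=3$ is simply
connected.
\end{definition}

Nothing is asked of the other regions. They may be knotted and arbitrary in
number, and the self-intersection set may contain closed curves and points of
tangency.

\begin{theorem}\label{main}
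For every $p\ge0$, a surface in $\LL_p$ is standard if and only if it is a
Chen--Gackstatter surface.
\end{theorem}

\begin{corollary}\label{homeo}
If a homeomorphism of $\R^3$ carries a surface in $\LL_p$ onto a
Chen--Gackstatter surface, then it is itself a Chen--Gackstatter surface.
\end{corollary}

By a \emph{continuous family} in $\LL_p$ we mean one, over a connected parameter
space, in which the compact Riemann surface, the puncture and the Weierstrass
data vary continuously. The next result has no topological hypothesis.

\begin{theorem}\label{families}
If one member of a continuous family in $\LL_p$ is a Chen--Gackstatter surface,
then all of them are. In particular, no deformation within $\LL_p$ destroys the
two reflections or the hyperelliptic structure.
\end{theorem}

\subsubsection{The relation to the uniqueness problem}

Enneper's surface is the case $p=0$. Solutions of (\ref{periods}) were found by
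Chen and Gackstatter \cite{CG} for $p=1,2$ and by do Esp\'irito-Santo \cite{ES}
for $p=3$. Thayer \cite{Th} computed many more, and existence for all $p$ is due
to Sato \cite{Sa} and to Weber and Wolf \cite{WW}. Bardhan, Biswas, Fujimori and
Kumar \cite{BBFK} have recently shown that the normalized solution set of
(\ref{periods}) is compact and has odd degree.

It is an old question whether $\LL_p$ contains anything else; see \cite{LM} for
a survey. The answer is no for $p=0$, by Osserman \cite{Os}, and for $p=1$, by
L\'opez \cite{Lo} and Blo\ss{} \cite{Bl}. For $p=2$, L\'opez, Mart\'in and
Rodr\'iguez \cite{LMR} proved uniqueness among surfaces with eight symmetries.
For $p\ge2$ we know of no earlier classification, even a local one, that does
not assume symmetry.

Our results stop short of the full uniqueness problem in two respects. We do not
prove that every surface in $\LL_p$ is standard, and we do not prove that
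(\ref{periods}) has only one solution up to similarity. Theorem~\ref{main} shows
that these two statements together are equivalent to uniqueness.

\subsection{The ideas behind the proof of Theorem~\ref{main}}

Alexandrov's reflection method \cite{Al} was applied to complete minimal surfaces
by Schoen \cite{Sc}, and to minimal surfaces bounding immersed domains by Cos\'in
and Ros \cite{CR}. We use it in the form given by Korevaar, Kusner and Solomon
\cite{KKS}, who maximize the midpoints of parallel chords. The plan of finding
two planes of symmetry and then reading off a zigzag is that of Meeks and Wolf
\cite{MW}. They, and later Bi \cite{Bi}, carried it out for surfaces with the
area growth of two planes, which are embedded.

Our surfaces have the area growth of three planes, and so have double points but
no triple points. Far away in the $x_1$-direction, one sheet of the end rises and
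the other two fall. The domain to be reflected should therefore lie above the
first sheet and below each of the other two. It must cover the lowest region
twice, with the two copies ending on different faces. Simple connectivity lets
us decide consistently which copy ends on which face. This is the only use of
the hypothesis.

Along the remaining double curves the domain consists of two opposite wedges.
They cannot both reflect into themselves once the moving plane has passed their
common edge, and if the plane stops at the edge then the two sheets are mirror
images. The outcome is that all chords parallel to the $x_1$-axis are centered on
one plane. Turning the surface over gives a second plane. The Gauss map then has
all its zeros and poles on the line where the planes meet, and a count of these
points gives (\ref{cg}).

\subsection{An outline of the paper}

Section~2 describes the end and the self-intersection set of an arbitrary
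surface in $\LL_p$. In Section~3 we check that the Chen--Gackstatter surfaces are
standard. The domain is built in Section~4, and its chords are studied in
Section~5. The theorems are proved in Section~6.

\section{Surfaces of least total curvature}

\subsection{General background}

A complete minimal surface of finite total curvature is conformally a compact
Riemann surface $\overline M$ with finitely many points removed. It is properly
immersed, and
$$
dX=\re\Big(\tfrac12(g^{-1}-g),\ \tfrac i2(g^{-1}+g),\ 1\Big)dh,\qquad
N=\frac{(2\re g,\ 2\operatorname{Im}g,\ |g|^2-1)}{|g|^2+1},
$$
with $g$ and $dh$ meromorphic on $\overline M$ \cite{Os,JM}. Writing
$f=x_1+ix_2$, we have
\begin{equation}\label{df}
df=\tfrac12\big(\overline{g^{-1}dh}-g\,dh\big).
\end{equation}
If the ends have multiplicities $d_j$, then by \cite{JM} the area in a ball of
large radius $\rho$ is asymptotic to $\pi\rho^2\sum d_j$, and
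$$
\frac1{4\pi}\int|K|\,dA=\deg g=p-1+\tfrac12\sum(d_j+1).
$$
Thus $\deg g=p+1$ means either two embedded ends, and then the surface is a
catenoid \cite{Sc}, or a single end $E$ of multiplicity three.

From now on $X\in\LL_p$, and the surface is rotated so that $g(E)=\infty$, that
is, $N\to e_3$ at $E$.

We will use the maximum principle in two forms \cite[Chapter~3]{GT}. Let
$u\le v$ be solutions of the minimal surface equation. If they agree at an
interior point of a connected domain, they coincide. The same is true on a
half-disk if $u$ and $v$ have the same value and gradient at the center of the
straight side. We also use analytic continuation: two connected, properly
immersed minimal surfaces that share an open piece have the same image.

\subsection{The end}

The form $g\,dh$ has a pole of order four at $E$. None of $g\,dh$, $dh$,
$g^{-1}dh$ has a residue, because $E$ is their only possible pole. So there is a
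coordinate $\zeta$, with $\zeta(E)=\infty$, such that
$$
-\tfrac12 g\,dh=d(\zeta^3),\qquad
h=a_2\zeta^2+a_1\zeta+a_0+a_{-1}\zeta^{-1}+O(\zeta^{-2}).
$$
The residue of $g^{-1}dh=-h'(\zeta)^2d\zeta/6\zeta^2$ vanishes, so $a_2a_1=0$.
The two coefficients do not both vanish, since $x_3$ is a nonconstant harmonic
function on $\overline M-\{E\}$.

If $a_2=0$, then after a similarity and a rescaling of $\zeta$,
\begin{equation}\label{badend}
f=\zeta^3+O(|\zeta|^{-1}),\qquad x_3=\re\zeta+O(|\zeta|^{-1}).
\end{equation}
If $a_2\ne0$, we may replace $\zeta$ by $(\zeta^3+C)^{1/3}$ to make $a_{-1}=0$.
After a similarity and a rescaling of $\zeta$ we have $a_2=\sqrt3$, and by
(\ref{df}),
\begin{equation}\label{normal}
\begin{gathered}
f=\zeta^3-\bar\zeta+O(|\zeta|^{-3}),\qquad
x_3=\sqrt3\,\re\zeta^2+O(|\zeta|^{-2}),\\
g=-\sqrt3\,\zeta+O(|\zeta|^{-3}).
\end{gathered}
\end{equation}
These expansions may be differentiated. In either case put $r=|f|$. For large
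$R$, the part of $\Sigma$ in $r\le R$ is compact, and the part in $r>R$ is the
graph of a three-valued function $U$.

In case (\ref{badend}), $U$ is asymptotic to $\re f^{1/3}$. Its upper two sheets
cross along one curve, near the negative $x_1$-axis, and its lower two sheets
cross along one curve, near the positive $x_1$-axis. In case (\ref{normal}), $U$
is asymptotic to $\sqrt3\,\re f^{2/3}$. Its upper two sheets cross along two
curves, near the two halves of the $x_2$-axis, and its lower two sheets cross
along two curves, near the two halves of the $x_1$-axis. All these crossings are
transverse, and there are no others in $r>R$.

\subsection{Double points and the winding number}

The surface is not a union of planes and has density three at infinity. By the
monotonicity formula, every point of $\Sigma$ has at most two preimages. Let
$\Gamma$ be the set of double points. A \emph{sheet} at $o\in\Sigma$ is the image
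of a small neighborhood of one preimage of $o$, and a \emph{face} is a component
of $\Sigma-\Gamma$.

The two sheets at a double point are distinct as germs. Indeed, the set of points
of $M$ that share their germ with another point is open. It is closed by
properness and analyticity, and it omits the simple points of the end.

The two sheets are therefore either transverse or have an isolated tangency. In
the second case they are graphs whose difference is, to leading order, a harmonic
polynomial of some degree $n\ge2$. They then cross transversally along $2n$ arcs,
which leave $o$ at equal angles in the tangent plane
\cite[Theorem~7.3]{CM}. So $\Gamma$ is a locally finite graph with even valence
at every point.

In a small ball $B$ about $o$, each sheet divides $B$ into two open \emph{sides}.
A \emph{wedge} at a double point is the intersection of a side of one sheet with
a side of the other. The \emph{opposite} wedge is the intersection of the other
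two sides. Since the sheets cross, $o$ lies in the closure of all four wedges. At
a tangency a wedge may be disconnected. In all cases, each component of a wedge
is a cone over a disk, and it is bounded by an even number of pieces of faces
that lie alternately on the two sheets.

Because $X$ is proper and oriented, there is a locally constant integer function
$w$ on $\R^3-\Sigma$ that increases by one when a face is crossed in the
direction $-N$. We normalize $w=0$ above the end. The layers of the end then have
$w=0,1,2,3$ from top to bottom. Near a double point,
\begin{equation}\label{index}
w=(j-1)+\chi_{K_a}+\chi_{K_b}
\end{equation}
for some integer $j$, where $K_a$ and $K_b$ are the sides of the two sheets $a$,
$b$ into which $-N$ points. We call $j$ the \emph{index} of the point. It is
locally constant on $\Gamma$, so the set $\Gamma_j$ of points of index $j$ is a
union of components of $\Gamma$. On the end, the upper two sheets cross in
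$\Gamma_1$ and the lower two in $\Gamma_2$.

\begin{lemma}\label{enneper}
The end of every surface in $\LL_p$ has the form (\ref{normal}).
\end{lemma}

\begin{proof}
In case (\ref{badend}), the graph $\Gamma_1$ would leave a large cylinder along
exactly one edge. Cutting that edge would give a finite graph with exactly one
vertex of odd valence, which is impossible.
\end{proof}

We assume from now on that the surface is positioned so that (\ref{normal})
holds.

\subsection{The end as a union of three graphs}

We write $(x,y)=(x_1,x_2)$ and $\zeta=\xi+i\eta$. The two curves of $\Gamma_1$ in
$r>R$ lift to four curves in the $\zeta$-plane, near the rays
$\arg\zeta=\pm\pi/6,\pm5\pi/6$, and these cut the end into four sectors. The left
and right sectors together form the graph of a continuous function $T$ on $r>R$,
the largest value of $U$. The upper sector forms the graph of a continuous
function $S_+$, and the lower sector that of a function $S_-$.

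These three functions are smooth except along $\Gamma_1$. Near the positive
$y$-axis, $T$ and $S_+$ are the maximum and minimum of two branches of $U$, and
$S_-$ is smooth. Near the negative $y$-axis the roles of $S_+$ and $S_-$ are
exchanged. The graphs of $S_+$ and $S_-$ cross each other along $\Gamma_2$.

Dropping the error terms in (\ref{normal}) gives Enneper's surface, whose
corresponding functions we mark with a superscript $0$. The gradient of $U$, as a
complex number, is $-2g/(|g|^2-1)$, and $r\sim|\zeta|^3$. Hence (\ref{normal})
gives, branch by branch,
\begin{equation}\label{errors}
|U-U^0|\le Cr^{-2/3},\qquad|\nabla(U-U^0)|\le Cr^{-5/3}.
\end{equation}
On Enneper's surface,
\begin{equation}\label{slope}
x=\xi(\xi^2-3\eta^2-1),\qquad
\frac{\partial U^0}{\partial x}=\frac{2\sqrt3\,\xi}{3|\zeta|^2-1}.
\end{equation}

\begin{lemma}\label{estimates}
Let $F$ be one of $T$, $-S_+$, $-S_-$. For $r$ large, and suitable positive
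constants $c_0$ and $C$:
\begin{enumerate}
\item[(i)] $F^0$ is even in $x$, and $\partial_xF^0\ge c_0\,x\,r^{-4/3}$ for
$x>0$.
\item[(ii)] $\partial_xF^0\ge c_0\,r^{-1/3}$ for $x>0$, except when $F=-S_\pm$
and the point lies in the sector $|x|\le\mp y/2$.
\item[(iii)] $|F-F^0|\le Cr^{-2/3}$.
\item[(iv)] $F$ is smooth and $|\nabla(F-F^0)|\le Cr^{-5/3}$ where
$|x|\ge Cr^{-1/3}$. For $F=-S_\pm$ this also holds throughout the sector
$|x|\le\mp y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetry $\zeta\mapsto-\bar\zeta$ of Enneper's surface makes $F^0$ even. The
graph of $T^0$ is the part where $\xi^2-3\eta^2-1\ge0$. So for $x>0$ we have
$\xi>0$ on $T^0$ and $\xi<0$ on $S_\pm^0$, and (\ref{slope}) shows that
$\partial_xF^0$ is comparable to $|\xi|/|\zeta|^2$. Statement (i) follows from
$|x|\le4|\xi||\zeta|^2$. Outside the sectors in (ii), $\arg\zeta$ stays away from
$\pm\pi/2$, so $|\xi|$ is comparable to $|\zeta|$. This gives (ii).

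Statement (iii) follows from (\ref{errors}), since taking maxima and minima
preserves the first bound there. The two branches of $U^0$ that cross over the
$y$-axis agree on $x=0$, and their difference has $x$-derivative comparable to
$r^{-1/3}$. By (\ref{errors}), the corresponding branches of $U$ cross in
$|x|<Cr^{-1/3}$. In the sets named in (iv), $F$ and $F^0$ are therefore given by
a single pair of corresponding branches, and (\ref{errors}) applies.
\end{proof}

\section{The Chen--Gackstatter surfaces}

We first prove the easier half of Theorem~\ref{main}, by describing the
horizontal sections of the surfaces of Definition~\ref{def:cg}.

\begin{proposition}\label{cgstandard}
A Chen--Gackstatter surface has exactly four regions, one for each of
$w=0,1,2,3$. Those with $w=0$ and $w=3$ are contractible. All double points are
transverse.
\end{proposition}

\begin{proof}
The zeros and poles of $m$ interlace, so $m$ maps the upper half-plane to itself
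and increases on the real axis between its poles. Choose $g$ in the first
quadrant. By (\ref{periods}) we may take $f(t_j)=0$ for all $j$, and
$x_3=\re z$. The surface is the union of the image of the closed upper half-plane
and its reflections in the planes $x_1=0$ and $x_2=0$.

Let $c_t$ be the horizontal curve $s\mapsto f(t+is)$, $s\ge0$. By (\ref{df}), its
velocity is $-\frac i2(|g|+|g|^{-1})\,g/|g|$. Hence along $c_t$ the coordinate
$x_1$ increases strictly to $+\infty$, and $x_2$ decreases strictly to $-\infty$.
The initial point $f(t)$ moves with velocity $\frac12(|g|^{-1}-|g|)\,g/|g|$.

On an interval where $m>0$, the point $f(t)$ is real and $|g|$ increases from $0$
to $\infty$, so $x_1$ first increases and then decreases. Thus $x_1>0$ on the
bounded intervals of this kind. On $(t_{2p},\infty)$ it is positive up to some
height $t_+$ and negative afterwards. Likewise $f(t)$ is imaginary where $m<0$.
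There $x_2<0$, except on a half-line $(-\infty,t_-]$ with $t_-<t_0$, and $x_2>0$
for $t<t_-$.

The section of $\Sigma$ at height $t$ consists of the four mirror images of
$c_t$. For $t_-\le t\le t_+$, the curve $c_t$ lies in the open fourth quadrant
apart from its initial point. Every component of the complement of the section
then contains a distant part of one of the coordinate half-axes. On these, $w=1$
in the $x_1$-direction and $w=2$ in the $x_2$-direction.

For $t>t_+$, the curve $c_t$ starts on the negative $x_1$-axis and crosses the
negative $x_2$-axis once. The complement of the section has four unbounded
components as before, and one bounded component $D_t$, which is star-shaped about
the origin. The same holds for $t<t_-$, with the axes exchanged. The vertical
half-lines $x_3>t_+$ and $x_3<t_-$ through the origin miss $\Sigma$. Therefore
$$
\{w=0\}=\bigcup_{t>t_+}D_t,\qquad\{w=3\}=\bigcup_{t<t_-}D_t,
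$$
and each of these sets contracts radially onto its half-line.

Every point with $w=1$ can be joined, within its horizontal plane, to a distant
part of the positive or negative $x_1$-axis. Such parts at different heights are
joined along the end. At a height where $c_t$ starts on the negative $x_2$-axis,
the whole $x_1$-axis misses the section. So $\{w=1\}$ is connected, and similarly
so is $\{w=2\}$.

Double points occur only for $t\ge t_+$ and $t\le t_-$. For $t>t_+$ or $t<t_-$
the level curves cross transversally there. At $t=t_\pm$ the two sheets have
Gauss maps $g$ and $-g$ with $1<|g|<\infty$, so their normals are not parallel.
\end{proof}

\section{The construction of the immersed domain}

In this section and the next we assume only that
\begin{equation}\label{hyp}
\text{every region with $w=3$ is simply connected.}
\end{equation}

\subsection{Coloring the faces}

Let $\Omega$ be a region. Complete it to a space $\widehat\Omega$ by adding each
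boundary point once for every local component of $\Omega$ at that point. By the
description in Section~2.3, $\widehat\Omega$ is a three-manifold with boundary
and with interior $\Omega$. Its boundary is made of faces, which meet along edges
lying over $\Gamma$.

\begin{lemma}\label{coloring}
If $w=3$ on $\Omega$, the faces of $\Omega$ can be colored with two colors so
that the color changes across an edge of $\partial\widehat\Omega$ exactly when
that edge lies over $\Gamma_2$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the part of $\partial\widehat\Omega$ over $\Gamma_2$. It has even
valence at every point. It suffices to show that each loop $\beta$ in
$\partial\widehat\Omega$, in general position, crosses $\gamma$ an even number of
times.

If $\gamma$ is not compact, then $\Omega$ is the region below the end. Far away,
its boundary is an annulus, the graph of $\min(S_+,S_-)$, and $\gamma$ runs out
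this annulus along two curves. Cut these curves off and join the loose ends by an
arc in the annulus, all beyond $\beta$. We may therefore assume that $\gamma$ is
a finite cycle modulo two.

By (\ref{hyp}), both $\beta$ and $\gamma$ bound modulo two in $\widehat\Omega$.
Two cycles on the boundary of a three-manifold that both bound have even
intersection number: the chains they bound, put in general position, meet in a
one-chain whose boundary is $\beta\cap\gamma$.
\end{proof}

Fix such a coloring for each region with $w=3$. If $w\ge5$ is odd on a region,
give all its faces the first color. Every face lies between a region of even $w$
and a region of odd $w$, so no face has been colored twice.

\subsection{The domain $W$}

Take one copy of each region on which $w$ is even. Take two copies, labeled by
the two colors, of each region on which $w$ is odd and at least $3$. Discard the
remaining regions. Along each colored face, glue the adjacent even region to the
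copy of the adjacent odd region that has the \emph{other} color. Thus each copy
ends at the faces of its own color and continues through the rest.

\begin{proposition}\label{domain}
After adding one point over each double point of index at least $3$, this space is
a three-manifold $W$ without boundary, with a local diffeomorphism
$\pi:W\to\R^3$. Every $o\in\R^3$ is the center of a ball $B$, which may be taken
arbitrarily small, such that $\pi^{-1}(B)$ is a disjoint union of finitely many
open \emph{pieces}, each embedded by $\pi$. Apart from pieces that map onto $B$,
their images are as follows:
\begin{enumerate}
\item[(i)] if $o\notin\Sigma$, there are none;
\item[(ii)] if $o\in\Sigma-\Gamma$, one side of the sheet through $o$;
\item[(iii)] if $o\in\Gamma_2$, one side of each of the two sheets;
\item[(iv)] if $o\in\Gamma-\Gamma_2$, two opposite wedges.
\end{enumerate}
\end{proposition}

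\begin{proof}
Case (i) is clear. In case (ii), if the odd side was discarded, only the even
side is present. Otherwise one copy of the odd side is joined to the even side to
form a ball, and the other copy remains.

Now let $o$ have index $j$, with the notation of (\ref{index}). If $j\le1$, the
odd wedges were discarded. What remains is the two even wedges, which are
opposite.

If $j\ge3$, both odd wedges were doubled. No edge near $o$ lies in $\Gamma_2$, so
the faces around any one component of an odd wedge have the same color. One copy
of that component is therefore glued along all of them, and the other along none.
The glued copies and the even wedges form a copy of $B-\Gamma$, which the added
points fill in to a copy of $B$. The unglued copies form the two odd wedges,
which are opposite.

If $j=2$, the wedge $K_a\cap K_b$ was doubled and its opposite was discarded.
Around each component of $K_a\cap K_b$, the faces lie alternately on $a$ and $b$,
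and they alternate in color. So one copy of the component ends on $a$ and
continues through $b$, and the other ends on $b$ and continues through $a$. The
copies of the first kind are glued to $K_a-\overline{K_b}$ and form $K_a$ with
it. Those of the second kind form $K_b$.

Distinct points over the same point of $\R^3$ lie in disjoint pieces, so $W$ is
Hausdorff.
\end{proof}

We identify a piece with its image. The manifold $W$ need not be connected.

We also need to know $W$ at infinity. Choose $H$ so that $|x_3|<H$ on the part of
$\Sigma$ in $r\le R$, and let $Z=\{r\le R,\ |x_3|\le H\}$. In $r>R$, the lowest
region is bounded by a part of the graph of $S_+$ and a part of the graph of
$S_-$. These meet along $\Gamma_2$, and so have different colors. It follows that
over $\R^3-Z$, the domain $W$ is the disjoint union of three sets
\begin{equation}\label{three}
\{x_3>T\},\qquad\{x_3<S_+\},\qquad\{x_3<S_-\}.
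\end{equation}
Over $r\le R$, the first is to be read as $x_3>H$ and the other two as $x_3<-H$.

\section{The midpoint function}

A \emph{chord} is a component of $\pi^{-1}(\ell)$, where $\ell$ is a line
parallel to $e_1$. The function $x_1$ maps a chord diffeomorphically onto an open
interval $(\alpha,\beta)$.

As $|x_1|\to\infty$ with $x_2$ bounded, $T\to+\infty$ and $S_\pm\to-\infty$. So
both ends of $\ell$ lie in $\{w=1\}$, over which $W$ is empty. Consequently
$\Sigma$ contains no line parallel to $e_1$, and chords are bounded, uniformly
for $(x_2,x_3)$ in a bounded set. We define the \emph{midpoint function} on
chords by
$$
\tau=\tfrac12(\alpha+\beta).
$$

\begin{proposition}\label{centered}
Under the hypothesis (\ref{hyp}), $\tau=0$ on every chord.
\end{proposition}

We prove this in Section~5.3, after treating the distant chords and the edges of
$W$.

\subsection{Estimates at infinity}

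\begin{lemma}\label{far}
$\tau\to0$ as $(x_2,x_3)\to\infty$.
\end{lemma}

\begin{proof}
A chord with $(x_2,x_3)$ large lies in one of the sets (\ref{three}). So for one
of the functions $F$ of Lemma~\ref{estimates},
\begin{equation}\label{level}
F(\alpha,y)=F(\beta,y),
\end{equation}
and $r$ is large at both endpoints. Fix $\epsilon>0$ and suppose that
$\alpha+\beta\ge2\epsilon$. We will contradict (\ref{level}) when the chord is
far enough out. The case $\alpha+\beta\le-2\epsilon$ is the mirror image of this
one.

By (i) and (iv) of Lemma~\ref{estimates}, for $x\ge\epsilon/2$ and $r$ large,
\begin{equation}\label{monotone}
\partial_xF\ge\tfrac12c_0\,\epsilon\,r^{-4/3}-Cr^{-5/3}>0.
\end{equation}
This disposes of the case $\alpha\ge\epsilon/2$.

If $\alpha<\epsilon/2$, then $\beta\ge\beta':=|\alpha|+\epsilon$. By
(\ref{monotone}) it is enough to show that $F(\beta',y)>F(\alpha,y)$. Since $F^0$
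is even,
$$
I:=F^0(\beta',y)-F^0(\alpha,y)=\int_{|\alpha|}^{|\alpha|+\epsilon}\partial_xF^0\,dx.
$$
Put $r=|(\alpha,y)|$. Suppose first that $F=-S_\pm$ and that $(\beta',y)$ lies in
the sector $|x|\le\mp y$. Then so does the whole segment from $(\alpha,y)$ to
$(\beta',y)$. By (i), $I$ is at least a fixed multiple of
$\epsilon(2|\alpha|+\epsilon)r^{-4/3}$. By (iv), $F-F^0$ varies along the segment
by at most a fixed multiple of $(2|\alpha|+\epsilon)r^{-5/3}$. In all other
cases, (ii) shows that $I$ is at least a fixed multiple of $\epsilon r^{-1/3}$,
while $|F-F^0|\le Cr^{-2/3}$ by (iii). Either way, $I$ exceeds the error when $r$
is large.
\end{proof}

\subsection{The edges of $W$}

Suppose that $\tau\le t$ on all chords, and denote reflection in the plane
$x_1=t$ by a star. If $P\in W$ and $x_1(P)>t$, the chord through $P$ satisfies
$\alpha\le2t-\beta<2t-x_1(P)$. It therefore contains a point $P^*$ over
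$\pi(P)^*$. The map $P\mapsto P^*$ is continuous, since it is given by the flow
of the lift of $e_1$ to $W$.

Pieces are open and closed in $\pi^{-1}(B)$, so we have the following property.
\begin{enumerate}
\item[($*$)] If $K$ is a piece over a ball $B$, and $P\in K$ has $x_1(P)>t$, then
$K$ contains the part of the segment from $P$ to $P^*$ that lies over $B$.
\end{enumerate}

\begin{lemma}\label{edges}
If $\tau\le t$ on all chords, then $\Gamma-\Gamma_2$ has no point in $x_1>t$.
Moreover, $N_1\ne0$ at every point of $M$ where $x_1>t$.
\end{lemma}

\begin{proof}
Suppose $o\in\Gamma-\Gamma_2$ has $x_1(o)>t$. Apply ($*$) to points approaching
$o$ in each of the two opposite wedges. We find that the closure of each wedge
contains a short segment from $o$ in the direction $-e_1$. The closures of
opposite wedges meet only in $\Gamma$, so this segment lies in $\Sigma$. Since
$M$ is complete and analytic, $\Sigma$ then contains a whole line parallel to
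$e_1$, which we have seen to be false.

By Proposition~\ref{domain}, every sheet at a point of $x_1>t$ therefore has a
side that is a piece. By ($*$), the unit normal pointing into that side has
nonpositive first component all along the sheet. Thus $N_1$ does not change sign
on the sheet. The Gauss map is open, so $N_1$ does not vanish there.
\end{proof}

\subsection{The proof of Proposition~\ref{centered}}

Let $t=\sup\tau$, which is finite by Lemma~\ref{far}, and suppose that $t>0$.
Choose chords $C_n$ with $\tau(C_n)\to t$. By Lemma~\ref{far} they lie over a
bounded set. After passing to a subsequence, their right endpoints converge to a
point $o$ with $x_1(o)\ge t$, and their left endpoints converge to $o^*$.

\medskip
\noindent{\it Claim. The mirror image of some open piece of $\Sigma$ lies in
$\Sigma$.}
\medskip

Granting this, analytic continuation shows that $\Sigma^*=\Sigma$. Then
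$T(2t-x,y)=T(x,y)$ for $r$ large. Taking $x=0$ and $y\to\infty$ contradicts
Lemma~\ref{estimates}, by which
$$
T(2t,y)-T(0,y)\ge c_0\,t\,y^{-1/3}-2Cy^{-2/3}>0.
$$
Hence $\tau\le0$. The same argument from the left gives $\tau\ge0$. It remains to
prove the claim.

\subsubsection{The chords do not shrink to a point}

Suppose $o\ne o^*$, and take a small ball $B\subset\{x_1>t\}$ about $o$. After
passing to a subsequence, the part of $C_n$ over $B$ lies in a fixed piece $K$,
and the part over $B^*$ lies in a fixed piece $K'$. Neither piece is a whole
ball, because $C_n$ ends over the interior of each ball.

By Lemma~\ref{edges}, $K$ is a side of a sheet $a$ through $o$, and so is
connected. The piece $K'$ is a side or a wedge. In either case it lies on one
side of a sheet $b$ through $o^*$. The set $K^*\subset\pi^{-1}(B^*)$ is connected
and meets $K'$ in points of $C_n$. Hence $K^*\subset K'$.

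Thus $a^*$ lies weakly on one side of $b$, and touches it at $o^*$. By the
maximum principle, $a^*=b$ near $o^*$.

\subsubsection{The chords shrink to a point within a side}

Now suppose $o=o^*$, and take a small ball $B$ about $o$. After passing to a
subsequence, the $C_n$ lie in a fixed piece $K\ne B$. Put $s=x_1-t$.

Assume first that $K$ is a side of a sheet $a$. Both endpoints of $C_n$ lie on
$a$ and tend to $o$, so $e_1$ is tangent to $a$ at $o$. In suitable orthonormal
coordinates $(s,\sigma,\nu)$ centered at $o$,
$$
K=\{\nu>u(s,\sigma)\},\qquad\nabla u(0,0)=0.
$$
By ($*$), $u(-s,\sigma)\le u(s,\sigma)$ for $s\ge0$. These two solutions of the
minimal surface equation have the same value and gradient at the origin. By the
boundary maximum principle they coincide, so $a^*=a$ near $o$.

\subsubsection{The chords shrink to a point within a wedge}

The remaining possibility is that $o=o^*\in\Gamma-\Gamma_2$. Let $a$ and $b$ be
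the sheets at $o$. Recall that two opposite wedges at $o$ are pieces.

We first show that $e_1$ is transverse to both sheets. Suppose it is tangent to
$a$. If $b$ is tangent to $a$, then at least four arcs of $\Gamma-\Gamma_2$ leave
$o$ at equal angles in a plane containing $e_1$. One of them enters $s>0$,
contrary to Lemma~\ref{edges}.

So $a$ and $b$ are transverse. Their intersection curve lies in $s\le0$ by
Lemma~\ref{edges}, so its tangent at $o$ is orthogonal to $e_1$. Take this
tangent as the $\sigma$-axis. The tangent planes of $a$ and $b$ are then $\nu=0$
and $s=k\nu$ for some $k$. For one choice of sign, one of the two opposite wedges
has tangent cone $\{\pm\nu>0,\ s>k\nu\}$. For small $\delta>0$ this wedge
contains the point $\delta(|k|+1,0,\pm1)$ but not its mirror image. This
contradicts ($*$).

The two sheets are therefore graphs $s=u_a(x_2,x_3)$ and $s=u_b(x_2,x_3)$, both
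functions vanishing at $o$. The wedge $\{s>\max(u_a,u_b)\}$ is not a piece, since
otherwise there would be a chord with left endpoint $o$, and it would have
$\tau>t$. So the two opposite wedges are
$$
\{u_a<s<u_b\}\qquad\text{and}\qquad\{u_b<s<u_a\}.
$$
Their chords near $o$ have $\tau=t+\frac12(u_a+u_b)$. Hence $u_b\le-u_a$ wherever
$u_a\ne u_b$, and by continuity everywhere near $o$. Equality holds at $o$. By
the maximum principle $u_b=-u_a$, that is, $a^*=b$ near $o$. This proves the
claim, and with it Proposition~\ref{centered}. \qed

\section{The proofs of Theorems~\ref{main} and \ref{families}}

The moving planes lead to the following property of a surface in the position
(\ref{normal}):
\begin{equation}\label{mirror}
\text{for $k=1,2$, the function $N_k$ vanishes only where $x_k=0$.}
\end{equation}
We pass from it to the Weierstrass data by the next lemma, whose proof we give
last.

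\begin{lemma}\label{data}
A surface in $\LL_p$ that satisfies (\ref{mirror}) is a Chen--Gackstatter
surface.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Chen--Gackstatter surfaces are standard by Proposition~\ref{cgstandard}.
Conversely, let $X$ be standard. By Proposition~\ref{centered}, we may apply
Lemma~\ref{edges} with $t=0$, from the right and from the left. This gives
(\ref{mirror}) for $k=1$.

Now apply the rotation $(x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3)$ and reverse the
orientation of $M$. The new surface again satisfies (\ref{normal}), in the
coordinate $-i\bar\zeta$. Its winding number is $3-w$, so the hypothesis on the
regions with $w=0$ becomes (\ref{hyp}). Property (\ref{mirror}) for $k=1$ on the
new surface is (\ref{mirror}) for $k=2$ on the old one. Lemma~\ref{data} finishes
the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{homeo}]
The faces consist of the points at which $\Sigma$ is a topological manifold. So
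the homeomorphism preserves the relation of two regions being adjacent along a
face. By Proposition~\ref{cgstandard}, the given surface has four regions. Since
$w$ takes each of the values $0,1,2,3$, there is one region for each. On both
surfaces, the regions with $w=0$ and $w=3$ are the ones adjacent to only one
other region. They therefore correspond, and the given surface is standard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{families}]
We use an open-and-closed argument, of the kind by which embeddedness is carried
along families in \cite{LR} and \cite{WHW}. By Lemma~\ref{enneper}, the
normalization (\ref{normal}) is available for every member of the family. Locally
in the parameter it can be made continuously, and then the estimates of Section~2
hold with the same $R$ and the same constants.

\emph{The Chen--Gackstatter members form a closed set.} They are standard, so
they satisfy (\ref{mirror}) by the proof of Theorem~\ref{main}. On a limit of
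such surfaces, $N_k$ changes sign near each of its zeros, because the Gauss map
is open. Each zero is therefore a limit of zeros on the approximating surfaces.
So the limit satisfies (\ref{mirror}), and Lemma~\ref{data} applies.

\emph{They form an open set.} Fix such a member, and take $R$ large. Its part in
the cylinder $r\le R$ is a compact immersed surface with no triple points and, by
Proposition~\ref{cgstandard}, only transverse double points. The surface and its
double curves are transverse to the wall of the cylinder. Such immersions are
stable. For nearby members of the family, there is thus a diffeomorphism of the
cylinder, equal to the identity for $|x_3|$ large, that matches the two surfaces
and their winding numbers.

Outside the cylinder, the sets $\{w=0\}$ and $\{w=3\}$ are the epigraph of $T$
and the subgraph of $\min(S_+,S_-)$. So each of these two sets has the homotopy
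type of its part inside the cylinder. The nearby members are therefore standard,
and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{data}]
The zero set of $N_k$ is the preimage of a great circle under the Gauss map, so
it is a nonempty union of arcs. By (\ref{mirror}), the surface meets the plane
$x_k=0$ orthogonally along these arcs. By Schwarz reflection and analytic
continuation, $\Sigma$ is symmetric in that plane.

Distinct points of $M$ have distinct germs of sheets (Section~2.3). The
reflection therefore lifts to an isometric involution $s_k$ of $M$, which fixes
every zero of $N_k$. The two involutions commute and extend to $\overline M$.
Since $N\to e_3$ at the end,
$$
g\circ s_1=-\bar g,\qquad g\circ s_2=\bar g.
$$
So each $s_k$ is anticonformal, and
\begin{equation}\label{fix}
\operatorname{Fix}(s_1)=g^{-1}(i\R\cup\{\infty\}),\qquad
\operatorname{Fix}(s_2)=g^{-1}(\R\cup\{\infty\}).
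\end{equation}
The fixed set of an anticonformal involution is a one-manifold, so $g$ has no
critical point on these sets. In particular $g$ has $p+1$ distinct zeros and
$p+1$ distinct poles.

All $2p+2$ of these points are fixed by the holomorphic involution
$\iota=s_1s_2$, which is nontrivial because $g\circ\iota=-g$. By the
Riemann--Hurwitz formula, $\overline M/\iota$ is a sphere and $\iota$ has no
other fixed points.

The height $x_3$ is invariant under $\iota$. Hence $dh$ descends to a form on the
sphere, whose only pole is a double pole at the image of $E$. So $dh=dz$ for a
global coordinate $z$ with $z(E)=\infty$, and we may take $x_3=\re z$. The maps
$s_1$ and $s_2$ induce the same anticonformal involution of the $z$-sphere, and
it preserves $\re z$. After adding an imaginary constant to $z$, this involution
is $z\mapsto\bar z$.

The function $m=g^2$ is a real rational function of $z$ of degree $p+1$. By
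(\ref{fix}), it takes real or infinite values only on $\R\cup\{\infty\}$. By
(\ref{normal}), $m\sim\sqrt3\,z$ at infinity. Therefore $m$ maps the upper
half-plane to itself. Its zeros and poles are then real and simple, and they
interlace. This is (\ref{cg}).

Finally, the points over the $t_j$ are fixed by both reflections, so $f=0$ there.
On each interval $(t_{j-1},t_j)$ the argument of $g$ is constant, and by
(\ref{df}),
$$
df=\frac{g}{2|g|}\big(|m|^{-1/2}-|m|^{1/2}\big)\,dt.
$$
Integration over the interval gives (\ref{periods}).
\end{proof}

\begin{remark}
Each half of the hypothesis gives one plane. If only the regions with $w=3$ are
known to be simply connected, the surface is still symmetric in the plane
$x_1=0$, and $N_1$ vanishes only on that plane. A surface in $\LL_p$ with no
plane of symmetry would therefore need both a region with $w=0$ and a region with
$w=3$ that are not simply connected.
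\end{remark}

\end{document}
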